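\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Ou}{\mathcal{O}}
\newcommand{\hG}{\hat{\mathbb{G}}_{\mathrm{a}}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bXp}{\mathbf{X}_{\mathrm{prim}}}
\newcommand{\Hdr}{\mathbf{H}^1_{\mathrm{dR}}}
\newcommand{\Fc}{F_{\mathrm{cris}}}
\newcommand{\mff}{\mathfrak{f}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spf}{Spf}

\title{Invariant forms on arithmetic jet spaces and the Borger--Saha isocrystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Borger and Saha that the arithmetic jet
spaces of an abelian scheme $A$ of dimension $g$ determine a filtered isocrystal
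of rank at most $2g$ with a natural map to de Rham cohomology. The point is that
every invariant $1$-form on a jet space is cohomologous to the pull-back of a
unique de Rham class on $A$, and this class vanishes exactly when the form is
the differential of a character. The rest is linear algebra, and no bound on
ramification is needed. The same description gives, in a few lines, the
non-degeneracy theorem of Gurney, Pandit and Saha and Pandit's comparison with
crystalline cohomology.
\end{abstract}

\maketitle

\section{Introduction}

An abelian variety over a function field has no nonzero homomorphisms to the
additive group, but its jet spaces do. These are Manin's differential
characters, and they come from linear relations among the derivatives of
invariant forms in de Rham cohomology. Buium \cite{bui95} found their arithmetic
counterparts by replacing the derivation with a Fermat quotient operator.

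Let $R$ be a complete discrete valuation ring of mixed characteristic $(0,p)$,
with uniformizer $\pi$, fraction field $K$, perfect residue field and a lift of
Frobenius $\phi$. Let $A$ be an abelian scheme of relative dimension $g$ over
$R$. Its arithmetic jet spaces $J^n=J^nA$ are $\pi$-adic formal group schemes
with Frobenius maps $\phi:J^{n+1}\to J^n$, and they sit in extensions
$$
0\longrightarrow N^n\stackrel{i}{\longrightarrow}J^n
\stackrel{u}{\longrightarrow}A\longrightarrow 0.
$$
Buium's characters of order at most $n$ form the module
$\bX_n(A)=\Hom(J^n,\hG)$. Write $\bX_\infty(A)$ and $\Hom(N^\infty,\hG)$ for the
direct limits over $n$. Borger and Saha \cite{BS} introduced the modules
$$
\bH(A)=\frac{\Hom(N^\infty,\hG)}{i^*\phi^*\bX_\infty(A)},\qquad
\bXp(A)=\frac{\bX_\infty(A)}{\phi^*\bX_\infty(A)},
$$
and a semilinear operator $\mff^*$ on $\Hom(N^\infty,\hG)$, the \emph{lateral
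Frobenius}. Pushing out the extension above gives a map
$\partial:\Hom(N^\infty,\hG)\to H^1(A,\Ou_A)$, whose image is denoted $\bI(A)$.
With a subscript $K$ standing for $K\otimes_R-$, their main result
\cite[theorems 1.2 and 8.2, corollary 8.3]{BS} is the following.

\begin{theorem}\label{main}
We have $\dim_K\bH(A)_K\le 2g$ and $\dim_K\bXp(A)_K=g$. The operator $\mff^*$
descends to $\bH(A)_K$, which is thus a filtered isocrystal with filtration
$\bH(A)_K\supseteq\bXp(A)_K\supseteq 0$. There is a map of short exact
sequences, natural in $A$,
\begin{equation}\label{diagram}
\xymatrix{
0\ar[r] & \bXp(A)_K\ar[r]^{i^*}\ar[d]_{\Upsilon} &
\bH(A)_K\ar[r]^{\partial}\ar[d]_{\Phi} & \bI(A)_K\ar[r]\ar@{^{(}->}[d] & 0\\
0\ar[r] & H^0(A,\Omega_A)_K\ar[r] & \Hdr(A)_K\ar[r] & H^1(A,\Ou_A)_K\ar[r] & 0,
}
\end{equation}
and $\Phi$ is injective if and only if $\Upsilon$ is invertible.
\end{theorem}

As in \cite{BS}, an isocrystal is a finite-dimensional $K$-vector space with a
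$\phi$-semilinear endomorphism, and it is non-degenerate if the endomorphism is
bijective. Non-degeneracy is part of theorem \ref{crys} below.

Our proof replaces characters by their differentials. Let $T$ be the $K$-vector
space of invariant $1$-forms on the $J^n$. We show that each $t\in T$ is
cohomologous to $u^*c(t)$ for a unique class $c(t)$ on $A$, and that this gives
an exact sequence
\begin{equation}\label{key}
0\longrightarrow\bX_\infty(A)_K\stackrel{d}{\longrightarrow}T
\stackrel{c}{\longrightarrow}\Hdr(A)_K.
\end{equation}
If $X$ denotes the kernel of $c$, then $\bH(A)_K$ turns out to be
$\phi^*T/\phi^*X$, with $\mff^*$ acting as $\phi^*$ and $\Phi$ induced by $c$.
Its dimension is that of $T/X$, which embeds in a space of dimension $2g$. The
argument occupies sections \ref{sec-jets}--\ref{sec-iso}. It uses only local
coordinates on $J^n$ and the Hodge sequence of $A$.

The proof in \cite{BS} goes through a factorization theorem for
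$i\circ\mff-\phi\circ i$, an integral basis of $\Hom(N^n,\hG)$, the universal
vectorial extension, and a count of primitive characters in a bifiltration. We
need none of these, nor the assumption made there that the absolute ramification
index $e$ is at most $p-2$. We also do not need the structure theorem for
$\bX_\infty(A)_K$, from which the rank bound is deduced in \cite{BS}. That
theorem is a separate consequence of (\ref{key}):

\begin{theorem}\label{gen}
The module $\bX_\infty(A)_K$ over the twisted polynomial ring $K\{\phi^*\}$ has
a basis of $g$ characters whose orders $o_1,\dots,o_g$ are at most $g+1$ and
satisfy $o_1+\cdots+o_g=\dim_K\bH(A)_K$.
\end{theorem}

Freeness is due to Buium \cite{bui95}, the bound to Borger and Saha
\cite[theorem 1.1]{BS}, and the formula for the sum to Mishra and Saha \cite{MS}.

Because $c$ is defined by pull-back, it is automatically compatible with the
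crystalline Frobenius $\Fc$. This gives our last result.

\begin{theorem}\label{crys}
Suppose $e\le p-1$. Then $\Phi\circ\mff^*=\Fc\circ\Phi$, and $\Phi$ is an
isomorphism of filtered isocrystals from $\bH(A)_K$ onto
$\sum_{j\ge0}\Fc^jH^0(A,\Omega_A)_K$. In particular, $\mff^*$ and $\Upsilon$ are
bijective.
\end{theorem}

For finite residue field and $\phi$ the identity, the bijectivity is a theorem
of Gurney, Pandit and Saha \cite{GPS}. The comparison, which had not been
expected in \cite{BS}, is a theorem of Pandit \cite{Pan}, who builds on
\cite{GPS} and compares $J^1$ with the universal vectorial extension. Pandit and
Saha \cite{PS} have also proved that $\bH(A)$ itself is free of rank at most
$2g$. We work over $K$ throughout, and do not reprove this or the integral
results on elliptic curves in \cite{BS}.

Several of our ingredients are borrowed. Characters of $N^n$ were constructed
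from the formal logarithm by Buium \cite{bui95}. Invariant forms on jet spaces,
and their relation to characters, appear in his book \cite{buibook} and in
Borger--Buium \cite{BB}. The \v{C}ech cocycle of section \ref{sec-dR} is the
classical one attached to a rigidified extension \cite{MM}, and the decreasing
sequence in section \ref{sec-gen} is the one used in \cite{BS}. Characters have
been related to the characteristic polynomial of Frobenius by Buium
\cite{bui97}, and to Coleman integrals by Dogra and Saha \cite{DS}. What we add
is the characterization of $c$ by pull-back to the jet space, and the deduction
of all three theorems from it.

\section{Notation}

The following data are fixed.
\begin{align*}
R &= \text{a complete discrete valuation ring of characteristic $0$}\\
\pi,\ K &= \text{a uniformizer and the fraction field of $R$}\\
k &= R/\pi R,\text{ a perfect field of characteristic $p$}\\
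e &= \text{the valuation of $p$, where $\pi$ has valuation $1$}\\
q &= p^r\text{ for some }r\ge1\\
\phi &= \text{an endomorphism of $R$ lifting the $q$-power map of $k$}\\
A &= \text{a $\pi$-formal abelian scheme of relative dimension $g$ over $R$}\\
\omega &= H^0(A,\Omega_A)_K,\text{ the space of invariant $1$-forms on $A$.}
\end{align*}
Since $\phi(p)=p$, the element $\phi(\pi)$ is a uniformizer. So $\phi$ is
bijective on each $\pi^mR/\pi^{m+1}R$, and hence is an automorphism of $R$.
Therefore the image of a $\phi$-semilinear map is a submodule, and semilinear
bijections preserve dimension. This is why we can omit the Frobenius twists of
\cite{BS} from the notation.

Formal schemes are $\pi$-adic, and differential forms are continuous and
relative to $R$. The bottom row of (\ref{diagram}) is the Hodge sequence. It is
exact, and its outer terms have dimension $g$ (apply \cite[\S2.5]{BBM} modulo
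each power of $\pi$ and pass to the limit). We use it to regard $\omega$ as a
subspace of $\Hdr(A)_K$.

On a smooth commutative formal group scheme $G$, an invariant $1$-form $t$ is
closed and satisfies
\begin{equation}\label{additive}
(a+b)^*t=a^*t+b^*t
\end{equation}
for all morphisms $a,b:Y\to G$ over $R$. Evaluation at the origin identifies the
invariant forms with the cotangent space. From now on, functions and forms are
understood to be tensored with $K$ unless they are called integral.

\section{Jet spaces and invariant forms}\label{sec-jets}

We recall the basic properties of jet spaces. They are in \cite[\S1, especially
proposition 1.4]{bui95}; see \cite{BPS} for the agreement with the definition by
Witt vectors.

\begin{enumerate}
\item The $J^n$ are smooth commutative formal group schemes, functorial in $A$,
with $J^0=A$. The projection $u:J^{n+1}\to J^n$ is a homomorphism over $R$, and
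$\phi:J^{n+1}\to J^n$ is a homomorphism lying over the automorphism $\phi$ of
$R$. They commute. Modulo $\pi$, the map $\phi$ is $u$ followed by the absolute
$q$-power Frobenius. We write $u$ for any composite of projections.
\item If $U\subseteq A$ is an affine open with \'etale coordinates
$x=(x_1,\dots,x_g)$, then its preimage in $J^n$ is
\begin{equation}\label{chart}
u^{-1}U=\Spf\Ou(U)[x',\dots,x^{(n)}]^{\wedge},\qquad
\phi^*x^{(j)}=(x^{(j)})^q+\pi x^{(j+1)},
\end{equation}
where each $x^{(j)}$ is a $g$-tuple and $x^{(0)}=x$.
\end{enumerate}

Fix such a chart around the origin, with $x$ vanishing there. Then all the
$x^{(j)}$ vanish at the origin of $J^n$, and
$N^n=\Spf R[x',\dots,x^{(n)}]^{\wedge}$.

Let $T_n$ be the $K$-vector space of invariant $1$-forms on $J^n$, so
$T_0=\omega$, and put $T_{-1}=0$. We view the maps $u^*:T_n\to T_{n+1}$ as
inclusions and put $T=\bigcup_nT_n$. Pull-back by $\phi$ is a semilinear
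operator on $T$, which we write simply as $\phi$.

\begin{lemma}\label{forms}
The operator $\phi$ is injective on $T$, and
$T_n=\omega\oplus\phi\omega\oplus\cdots\oplus\phi^n\omega$. Restriction to $N^n$
kills $\omega$ and maps $\phi T_{n-1}$ isomorphically onto the space of
invariant forms on $N^n$.
\end{lemma}

\begin{proof}
At the origin, the cotangent space of $J^n$ has basis $dx,dx',\dots,dx^{(n)}$,
and that of $N^n$ has basis $dx',\dots,dx^{(n)}$. By (\ref{chart}), we have
$\phi^*dx^{(j)}=\pi\,dx^{(j+1)}$ there.
\end{proof}

In particular $T=\omega\oplus\phi T$. We write $t_0$ for the component of
$t\in T$ in $\omega$.

\begin{lemma}\label{primitive}
Let $G$ be $J^n$ or $N^n$. Then $d$ maps $\Hom(G,\hG)_K$ isomorphically onto the
space of exact invariant forms on $G$.
\end{lemma}

\begin{proof}
The special fibers of $G$ and $G\times G$ are smooth and connected, hence
integral. So Taylor expansion at the origin is injective on their functions, and
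therefore also on the functions on $G$ and $G\times G$. As $K$ has
characteristic $0$, a function on $G$ or $G\times G$ with zero differential is
constant.

The differential of a character is invariant, and it determines the character
by what we have just said. Conversely, suppose $dh$ is invariant, and normalize
$h$ by $h(0)=0$. By (\ref{additive}), the function $h(a+b)-h(a)-h(b)$ on
$G\times G$ has zero differential. It vanishes at the origin, so it is zero.
\end{proof}

\section{Characters of the kernel}\label{sec-kernel}

For $1\le j\le n$, let $w_j$ be the restriction of $(\phi^*)^jx$ to $N^n$. These
are the ghost components of a point of $N^n$. They are divisible by $\pi$,
because $(\phi^*)^jx\equiv x^{q^j}\bmod\pi$ and $x$ vanishes on $N^n$.

The lateral Frobenius $\mff:N^{n+1}\to N^n$ of \cite{BS} is the morphism over
$\phi$ given on Witt vectors by $Vz\mapsto VFz$. In ghost components this
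definition reads $(0,w_1,w_2,\dots)\mapsto(0,w_2,w_3,\dots)$. Thus $\mff^*$ is
the $\phi$-semilinear substitution
\begin{equation}\label{lateral}
\mff^*w_j=w_{j+1}.
\end{equation}
We use nothing else about it.

By lemma \ref{forms}, for each $\Psi\in\Hom(N^n,\hG)_K$ there is a unique
$\tau(\Psi)\in\phi T_{n-1}$ with $i^*\tau(\Psi)=d\Psi$. The maps $\tau$ are
linear and compatible as $n$ varies, and
\begin{equation}\label{restrict}
\tau(i^*\Theta)=d\Theta-(d\Theta)_0\qquad\text{for }\Theta\in\bX_n(A)_K.
\end{equation}

\begin{lemma}\label{kernel}
The map $\tau:\Hom(N^n,\hG)_K\to\phi T_{n-1}$ is an isomorphism, and
$\tau(\mff^*\Psi)=\phi\,\tau(\Psi)$.
\end{lemma}

\begin{proof}
Injectivity follows from lemma \ref{primitive}. Let $\eta\in\omega$ be integral.
Being closed, it has an expansion $d\ell$ at the origin, where
$\ell=\sum_{I\ne0}a_Ix^I\in K[[x]]$. The partial derivatives of $\ell$ are
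integral, so $|I|a_I\in R$ for every multi-index $I$. Since $\pi$ divides $w_j$
and $\pi^m/m\to0$, the series
$$
L_j(\eta)=\sum_{I\neq 0}\phi^j(a_I)\,w_j^I
$$
converges in $\Ou(N^n)_K$. The map $u\circ\phi^j\circ i:N^n\to A$ is constant
modulo $\pi$, so it factors through the completion $\Spf R[[x]]$ of $A$ at the
origin, where it is given by $x\mapsto w_j$. Hence $dL_j(\eta)=i^*\phi^j\eta$.
As $L_j(\eta)$ vanishes at the origin, it is a character by lemma
\ref{primitive}, and $\tau(L_j(\eta))=\phi^j\eta$. These forms, for
$1\le j\le n$, span $\phi T_{n-1}$. So $\tau$ is surjective and the $L_j(\eta)$
span its source. Finally, $\mff^*L_j(\eta)=L_{j+1}(\eta)$ by (\ref{lateral}).
\end{proof}

\section{Jet spaces and de Rham cohomology}\label{sec-dR}

Cover $A$ by finitely many affine opens $U_\alpha$ with \'etale coordinates. A
class in $\Hdr(A)_K$ is represented by a pair $(\eta_\alpha,f_{\alpha\beta})$,
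where the $\eta_\alpha$ are closed $1$-forms on the $U_\alpha$, the
$f_{\alpha\beta}$ form a \v{C}ech cocycle of functions, and
$df_{\alpha\beta}=\eta_\beta-\eta_\alpha$. The coboundaries are the pairs
$(dh_\alpha,h_\beta-h_\alpha)$, and the map to $H^1(A,\Ou_A)_K$ forgets the
$\eta_\alpha$. The same description applies to $J^n$ with the affine cover
$u^{-1}U_\alpha$. A closed form $t$ on $J^n$ has the class $[t]$ of the pair
$(t,0)$, which vanishes if and only if $t$ is exact.

By (\ref{chart}), the projection $u$ has sections $s_\alpha:U_\alpha\to J^n$.
The differences $s_\beta-s_\alpha$ take values in $N^n$, and $\partial\Psi$ is
by definition the class of the cocycle $\Psi\circ(s_\beta-s_\alpha)$.

\begin{lemma}\label{inj}
The map $u^*:\Hdr(A)_K\to\Hdr(J^n)_K$ is injective.
\end{lemma}

\begin{proof}
Suppose $u^*(\eta_\alpha,f_{\alpha\beta})=(dh_\alpha,h_\beta-h_\alpha)$. Since
$dh_\alpha=u^*\eta_\alpha$, the partial derivatives of $h_\alpha$ with respect
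to the variables $x',\dots,x^{(n)}$ of (\ref{chart}) vanish. We are in
characteristic $0$, so $h_\alpha$ comes from $U_\alpha$. Thus
$(\eta_\alpha,f_{\alpha\beta})$ is already a coboundary on $A$.
\end{proof}

\begin{theorem}\label{class}
For each $t\in T_n$ there is a unique class $c(t)\in\Hdr(A)_K$ such that
\begin{equation}\label{char}
u^*c(t)=[t]\quad\text{in }\Hdr(J^n)_K.
\end{equation}
The resulting map $c:T\to\Hdr(A)_K$ is linear and natural in $A$. Moreover:
\begin{enumerate}
\item $c$ is the identity on $\omega$;
\item $d$ maps $\bX_n(A)_K$ isomorphically onto $T_n\cap\ker c$;
\item the image of $c(\tau(\Psi))$ in $H^1(A,\Ou_A)_K$ is $\partial\Psi$.
\end{enumerate}
\end{theorem}

\begin{proof}
By lemmas \ref{forms} and \ref{kernel}, we have $i^*t=d\Psi$ for some
$\Psi\in\Hom(N^n,\hG)_K$. Put
$$
\eta_\alpha=s_\alpha^*t,\qquad
f_{\alpha\beta}=\Psi\circ(s_\beta-s_\alpha),\qquad
h_\alpha=\Psi\circ(\mathrm{id}-s_\alpha\circ u),
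$$
the last being a function on $u^{-1}U_\alpha$. By (\ref{additive}) and the
additivity of $\Psi$, the $f_{\alpha\beta}$ form a cocycle and
$$
df_{\alpha\beta}=\eta_\beta-\eta_\alpha,\qquad
dh_\alpha=t-u^*\eta_\alpha,\qquad
h_\beta-h_\alpha=-u^*f_{\alpha\beta}.
$$
The first equation says that $(\eta_\alpha,f_{\alpha\beta})$ defines a class
$c(t)$, and the other two say that it satisfies (\ref{char}). Statement (3)
holds by construction.

Uniqueness follows from lemma \ref{inj}, and it implies linearity, independence
of $n$, naturality and (1). By the same lemma, $c(t)=0$ if and only if $t$ is
exact. So (2) follows from lemma \ref{primitive}.
\end{proof}

\section{The isocrystal and the Hodge sequence}\label{sec-iso}

Put $X=\ker c$, and identify it with $\bX_\infty(A)_K$ by means of $d$. Since
$d$ commutes with $\phi^*$, we have $\phi X\subseteq X$. Since $c$ is the
identity on $\omega$, we have $X\cap\omega=0$.

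\begin{proof}[Proof of theorem \ref{main}]
By lemma \ref{kernel}, $\tau$ identifies $\Hom(N^\infty,\hG)_K$ with $\phi T$
and $\mff^*$ with $\phi$. By (\ref{restrict}), it identifies $i^*$ with the map
$X\to\phi T$, $t\mapsto t-t_0$, which is the identity on $\phi X$. Therefore
$$
\bH(A)_K=\phi T/\phi X,\qquad \bXp(A)_K=X/\phi X,
$$
and $\mff^*$ descends to $\bH(A)_K$ because $\phi X$ is stable under $\phi$. As
$\phi$ is injective, it gives a semilinear bijection $T/X\to\phi T/\phi X$.
Hence
\begin{equation}\label{dim}
\dim_K\bH(A)_K=\dim_Kc(T)\le\dim_K\Hdr(A)_K=2g.
\end{equation}

Let $\Phi$ be the map induced by $c$ on $\phi T/\phi X$, and let $\Upsilon$ be
induced by $t\mapsto-t_0$. Both are natural in $A$. The left square of
(\ref{diagram}) commutes because $c(t-t_0)=-t_0$ for $t\in X$. Theorem
\ref{class}(3) shows that $\partial$ descends to $\bH(A)_K$ and that the right
square commutes.

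The top row is exact on the right by the definition of $\bI(A)$. It is exact in
the middle because an element $t'\in\phi T$ satisfies $c(t')\in\omega$ if and
only if $t'\in X+\omega$, that is, if and only if $t'=t-t_0$ for some $t\in X$.
It is exact on the left because, if $t\in X$ and $t-t_0\in\phi X$, then
$t_0\in X\cap\omega=0$ and so $t\in\phi X$.

Since $T=\omega\oplus\phi T$, we have $\bI(A)_K=c(T)/\omega$. Together with
(\ref{dim}), this gives $\dim_K\bXp(A)_K=g$. Finally, the right vertical map is
injective, so $\ker\Phi\cong\ker\Upsilon$, and $\Upsilon$ is a map between
spaces of dimension $g$.
\end{proof}

{\bf Remark.} These are the same maps as in \cite{BS}. In coordinates,
$\Upsilon(\Theta)$ is $-\partial\Theta/\partial x$ at the origin, which is the
formula given there. Their $\Phi(\Psi)$ is the class of the push-out
$\gamma:J^n\to E$ along $\Psi$, rigidified by the invariant form $\theta$ on $E$
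for which $\gamma^*\theta$ restricts to $d\Psi$ and has no $dx$ term at the
origin. This means $\gamma^*\theta=\tau(\Psi)$. With the usual sign convention,
the de Rham class of $(E,\theta)$ is that of
$(\sigma_\alpha^*\theta,\sigma_\beta-\sigma_\alpha)$ for any local sections
$\sigma_\alpha$ of $E\to A$. Taking $\sigma_\alpha=\gamma\circ s_\alpha$ gives
our cocycle.

\section{Generators for the module of characters}\label{sec-gen}

\begin{proof}[Proof of theorem \ref{gen}]
For $n\ge0$, let
$$
\omega_n=\{\eta\in\omega:\ \phi^n\eta\in X+T_{n-1}\}.
$$
We have $\omega_0=0$, and $\omega_n\subseteq\omega_{n+1}$ because
$\phi X\subseteq X$. The map $\eta\mapsto c(\phi^n\eta)$ induces a semilinear
bijection $\omega/\omega_n\to c(T_n)/c(T_{n-1})$. Thus
\begin{equation}\label{sum}
\sum_{n\ge0}\dim_K\omega/\omega_n=\dim_Kc(T)\le2g.
\end{equation}
The terms are weakly decreasing and the first is $g$, so $\omega_{g+1}=\omega$.

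Choose a basis $\eta_1,\dots,\eta_g$ of $\omega$ and integers $1\le o_j\le g+1$
such that each $\omega_n$ is spanned by the $\eta_j$ with $o_j\le n$. Choose
$t_j\in X$ with $t_j\equiv\phi^{o_j}\eta_j\bmod T_{o_j-1}$. By theorem
\ref{class}(2), it is the differential of a character of order $o_j$.

Projection onto the summand $\phi^n\omega$ identifies
$(X\cap T_n)/(X\cap T_{n-1})$ with $\phi^n\omega_n$. It sends the elements
$\phi^{n-o_j}t_j$ with $o_j\le n$ to the basis $\phi^n\eta_j$ of that space. By
induction on $n$, the $\phi^mt_j$ with $m+o_j\le n$ form a $K$-basis of
$X\cap T_n$. So $t_1,\dots,t_g$ is a basis of $X$ over $K\{\phi^*\}$. The left
side of (\ref{sum}) is $o_1+\cdots+o_g$, and (\ref{dim}) gives the last
assertion.
\end{proof}

\section{The crystalline Frobenius}\label{sec-crys}

Assume now that $e\le p-1$, so that $\pi R$ has divided powers. We use
Berthelot's comparison theorem \cite[\S7]{BO}: for a smooth, separated,
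quasi-compact formal scheme $Y$ over $R$, the module $\Hdr(Y)$ is functorially
isomorphic to $H^1_{\mathrm{cris}}(Y_k/R)$. Thus a morphism $Y_k\to Z_k$ lying
over the reduction of an automorphism $\sigma$ of $R$ induces a
$\sigma$-semilinear map $\Hdr(Z)\to\Hdr(Y)$. This is compatible with composition
and agrees with pull-back along any lift $Y\to Z$ over $\sigma$.

The operator $\Fc$ is the $\phi$-semilinear map induced by the absolute
$q$-power Frobenius of $A_k$. It is bijective on $\Hdr(A)_K$, since
multiplication by $q$ on $A_k$ factors through Frobenius and acts on $\Hdr(A)$
as $q$.

\begin{proof}[Proof of theorem \ref{crys}]
Modulo $\pi$, the map $u\circ\phi:J^{n+1}\to A$ is $u$ followed by the Frobenius
of $A_k$. So for $t\in T_n$, equation (\ref{char}) gives
$$
u^*c(\phi t)=\phi^*[t]=\phi^*u^*c(t)=u^*\Fc\,c(t).
$$
By lemma \ref{inj}, we have $c\circ\phi=\Fc\circ c$, and hence
$\Phi\circ\mff^*=\Fc\circ\Phi$.

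If $c(\phi t)=0$, then $c(t)=0$ because $\Fc$ is injective, and so
$\phi t\in\phi X$. Thus $\Phi$ is injective, and $\Upsilon$ is bijective by
theorem \ref{main}. The space $c(T)=\sum_{j\ge0}\Fc^j\omega$ is
finite-dimensional and stable under $\Fc$, so $\Fc$ is bijective on it. The image
of $\Phi$ is therefore $c(\phi T)=\Fc\,c(T)=c(T)$, and $\mff^*$ is bijective.
The filtrations correspond because $\Phi^{-1}(\omega)=\bXp(A)_K$ by
(\ref{diagram}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPS}
A.~Bertapelle, E.~Previato and A.~Saha, \emph{Arithmetic jet spaces},
arXiv:2003.12269.

\bibitem{BBM}
P.~Berthelot, L.~Breen and W.~Messing, \emph{Th\'eorie de Dieudonn\'e
cristalline II}, Lecture Notes in Math. 930, Springer, 1982.

\bibitem{BO}
P.~Berthelot and A.~Ogus, \emph{Notes on crystalline cohomology}, Princeton
University Press, 1978.

\bibitem{BB}
J.~Borger and A.~Buium, \emph{Differential forms on arithmetic jet spaces},
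Selecta Math. (N.S.) 17 (2011), 301--335.

\bibitem{BS}
J.~Borger and A.~Saha, \emph{Isocrystals associated to arithmetic jet spaces of
abelian schemes}, arXiv:1712.09346.

\bibitem{bui95}
A.~Buium, \emph{Differential characters of abelian varieties over $p$-adic
fields}, Invent. Math. 122 (1995), 309--340.

\bibitem{bui97}
A.~Buium, \emph{Differential characters and characteristic polynomial of
Frobenius}, J. Reine Angew. Math. 485 (1997), 209--219.

\bibitem{buibook}
A.~Buium, \emph{Arithmetic differential equations}, Math. Surveys and Monographs
118, Amer. Math. Soc., 2005.

\bibitem{DS}
N.~Dogra and A.~Saha, \emph{Arithmetic jet spaces and the unramified
Zilber--Pink conjecture for subvarieties of abelian varieties},
arXiv:2610.17325.

\bibitem{GPS}
L.~Gurney, S.~Pandit and A.~Saha, \emph{Delta characters and filtered
isocrystals}, arXiv:2609.28365.

\bibitem{MM}
B.~Mazur and W.~Messing, \emph{Universal extensions and one dimensional
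crystalline cohomology}, Lecture Notes in Math. 370, Springer, 1974.

\bibitem{MS}
R.~K.~Mishra and A.~Saha, \emph{Delta characters and ranks of minimal
subisocrystals of abelian schemes}, arXiv:2610.33948.

\bibitem{Pan}
S.~Pandit, \emph{Delta isocrystal and crystalline cohomology of abelian
schemes}, arXiv:2605.00713.

\bibitem{PS}
S.~Pandit and A.~Saha, \emph{Delta characters and crystalline cohomology},
arXiv:2302.08792.

\end{thebibliography}

\end{document}
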